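\documentclass{amsart}

\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem*{assumption}{Assumption}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}

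\title{Small generators for K3 automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J50, 11H56, 20F67, 22E40}
\keywords{K3 surface, entropy, elliptic fibration, hyperbolic lattice, rotating family}

\begin{document}

\begin{abstract}
V.V. Nikulin and E.B. Vinberg proved that only finitely many lattices of rank at least $3$ are N\'eron-Severi lattices of complex projective K3 surfaces with finite automorphism group. We show that finiteness persists if the group is only required to be generated, up to finite index, by automorphisms of zero entropy, or of entropy below any given bound. Outside a finite set of lattices, neighbor steps of bounded degree do not connect the elliptic fibrations of the surface. The proof combines the geometry of numbers in matrix algebras with rotating families. It also extends the finiteness of reflective hyperbolic lattices of a given rank from reflections to all elliptic and parabolic isometries.
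\end{abstract}

\maketitle

\section{Introduction}
The entropy $h(g)$ of an automorphism $g$ of a complex projective K3 surface $X$ is the logarithm of its spectral radius on the N\'eron-Severi lattice $\NS(X)$. The automorphisms that one can read off from a projective model have entropy zero. Examples are projective symmetries, covering involutions of double planes, and inversions and translations of elliptic fibrations.

Let $W$ be the group generated by the reflections in the $(-2)$-classes. By the Torelli theorem, $W$ and the image of $\Aut(X)$ generate a subgroup of finite index in $O(\NS(X))$ \cite[Ch.~15]{huy}. Thus $\Aut(X)$ is finite precisely when $W$ has finite index, and this is rare.

\begin{theorem}[Nikulin, Vinberg; see \cite{nik14}]\label{thm:nv}
Only finitely many lattices of rank at least $3$ occur as $\NS(X)$ for a complex projective K3 surface $X$ with $\Aut(X)$ finite.
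\end{theorem}

The list remains finite if one allows infinite groups all of whose elements have entropy zero. It was determined by Yu \cite{yu} and by Brandhorst and Mezzedimi \cite{bm}. Many further groups are at least \emph{generated} by elements of entropy zero. This holds for the two most algebraic K3 surfaces \cite{vin}, for general quartic Hessians \cite{dk}, and for the double plane branched along a general six-cuspidal sextic of torus type, where Shimada \cite{shi} generates the group by involutions and Mordell-Weil groups.

One is led to ask which K3 surfaces have this property up to finite index, and whether all surfaces of large Picard number do. To our knowledge no counterexample of Picard number at least $12$ was known. We prove that the property holds for finitely many N\'eron-Severi lattices only, even if many more generators are admitted.

A lattice $N$ is hyperbolic if it has signature $(1,n)$. We write $O^+(N)$ for the group of isometries preserving the positive cone, and $h(g)$ for the logarithm of the spectral radius of $g\in O^+(N)$.

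\begin{definition}
Let $d\geq 1$. The graph $\cC_d(N)$ has as vertices the non-zero $v\in N$ with $|v^2|\leq d$, and $v,w$ are adjacent if $|v.w|\leq d$. We call $g\in O^+(N)$ \emph{$d$-small} if $h(g)\leq d$ or if $g$ stabilizes a connected component of $\cC_d(N)$. An automorphism of a K3 surface is $d$-small if its action on the N\'eron-Severi lattice is.
\end{definition}

For instance, an automorphism preserving a smooth rational curve is $2$-small, whatever its entropy. The $d$-small elements generate a normal subgroup.

\begin{theorem}\label{thm:k3}
For every $d$ there is a finite set of lattices with the following property. If $X$ is a complex projective K3 surface of Picard number at least $3$ and $\NS(X)$ is not in this set, then the $d$-small automorphisms generate a subgroup of infinite index in $\Aut(X)$.
\end{theorem}

In particular, every generating set of a finite index subgroup of $\Aut(X)$ then contains an element of entropy greater than $d$. There is a companion statement for lattices of any rank. Call $N$ \emph{primitive} if the integers $v.w$, for $v,w\in N$, have no common divisor greater than $1$.

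\begin{theorem}\label{thm:lattice}
Fix $n\geq 2$ and $d$. For all but finitely many primitive lattices $N$ of signature $(1,n)$, the $d$-small isometries generate a subgroup of infinite index in $O^+(N)$.
\end{theorem}

For the subgroup generated by reflections, Theorem~\ref{thm:lattice} is due to Nikulin \cite{nik80,nik81}; see \cite{absw,fh} for arithmetic reflection groups in general. These proofs use the polyhedron cut out by the mirrors, which has no counterpart here. For $n=2$ and entropy zero the question is one about the genus of congruence Fuchsian groups, treated in \cite{lmr}. For Bianchi groups it is related to the existence of cusp forms \cite{gs}. Deep principal congruence subgroups of a fixed group can be handled by Dehn filling \cite{gm,osin}. On K3 surfaces these correspond to large multiples $N(m)$ of a fixed lattice, which occur only in Picard number at most $11$.

\begin{remark}
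The bound on the Picard number is needed, since each of the rank $2$ lattices $U(m)$ belongs to a K3 surface with finite automorphism group. Our proof contains a compactness argument and does not list the exceptional lattices.
\end{remark}

Two genus one fibrations with fiber classes $f,f'$ are related by a neighbor step of degree $f.f'$. Elkies and Kumar \cite{ek,kum} compute equations of fibrations by chaining steps of degree $2$ and $3$. In general no bound on the degree is enough to reach all fibrations.

\begin{corollary}
Let $d\geq 2$ and let $X$ be as in Theorem~\ref{thm:k3}. Then the $\Aut(X)$-orbit of any genus one fibration contains infinitely many fibrations no two of which are connected by neighbor steps of degree at most $d$. Likewise, the orbit of any smooth rational curve meets infinitely many components of $\cC_d(\NS(X))$.
\end{corollary}
\begin{proof}
Fiber classes and classes of smooth rational curves are vertices of $\cC_d(\NS(X))$, and a chain of steps of degree at most $d$ is a path. The stabilizer of a component consists of $d$-small automorphisms, so it has infinite index.
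\end{proof}

The supersingular K3 surfaces of Artin invariant $1$ in characteristics $2$ and $3$ have automorphism groups generated by elements of finite order \cite{dko,ks}. This is a feature of small characteristic.

\begin{corollary}
For every $d$ and all sufficiently large $p$, the $d$-small automorphisms of any supersingular K3 surface $X$ over an algebraically closed field of characteristic $p$ generate a subgroup of infinite index in $\Aut(X)$.
\end{corollary}
\begin{proof}
The lattice $N=\NS(X)$ has rank $22$ and determinant $-p^{2\sigma}$ with $1\leq\sigma\leq 10$, so it is primitive. For large $p$ the normal subgroup $K$ generated by the $d$-small isometries has infinite index in $O^+(N)$, by Theorem~\ref{thm:lattice}. It contains $W$. For odd $p$ the group generated by $W$ and the image of $\Aut(X)$ has finite index \cite{lm}. Hence $\Aut(X)$ has infinite image in $O^+(N)/K$.
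\end{proof}

We now outline the proof. The group in question is the isometry group $\Gamma$ of an order $\cO\subseteq\End(N)$, and it acts on hyperbolic space $\HH$. We would like to kill the stabilizers of the regions where $\Gamma$ has elements of small displacement, as in Dehn filling. This requires regions that are nearly convex and far apart. In large rank, however, mirrors, cusps and fixed loci cross each other, no matter how large $\det N$ is.

We therefore attach a convex set $Y_A\subseteq\HH$ to every subalgebra $A\subseteq\End(N\otimes\QQ)$ that is closed under adjoints. It consists of the points at which $A\cap\cO$ has small covolume, with a threshold that grows rapidly with $\dim A$. Such a use of covolumes is familiar from non-divergence estimates for unipotent flows \cite{klm}. If two of the sets come close, then either the gap is covered by the set of a larger algebra, or one algebra contains the other. In the second case the two sets touch. This is the main geometric point, and it is proved in Section~\ref{sect:algebras}.

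In Section~\ref{sect:thick} we show that an order of large index leaves room outside these sets, and in Section~\ref{sect:clusters} that their union falls into well separated quasi-convex clusters. The theorem of Dahmani, Guirardel and Osin \cite{dgo} on Gromov's rotating families then shows that the stabilizers of the clusters generate a free product. In Section~\ref{sect:quotient} we deduce that it has infinite index.

\section{Hyperbolic lattices and their endomorphisms}\label{sect:algebras}
In this section we measure endomorphisms from a point of hyperbolic space and compare the covolumes of nested algebras.

\subsection{The norms}
Let $N$ be a lattice of signature $(1,n)$ with $n\geq 2$, let $N^\vee$ be its dual, and set $V=N\otimes\RR$. Let $\HH$ be one sheet of $\{x\in V\mid x^2=1\}$, with the metric $\cosh\dist(x,y)=x.y$. For $g\in O^+(N)$ we have $h(g)=\inf_x\dist(x,gx)$.

The adjoint of $a\in\End(V)$ is denoted by $a^*$. For $v\in V$ we write $v\otimes v$ for the self-adjoint map $w\mapsto (v.w)v$. A \emph{$*$-algebra} is a subalgebra that contains $1$ and is closed under adjoints.

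A point $x\in\HH$ defines the Euclidean norm
\[|v|_x^2=2(v.x)^2-v^2\]
on $V$. Let $\|\cdot\|_x$ be the associated Hilbert-Schmidt norm on $\End(V)$. It is submultiplicative. We have $\|a^*\|_x=\|a\|_x$, because $a^*$ is conjugate to the Euclidean transpose of $a$ by the orthogonal map $2\,x\otimes x-1$. For $g\in O^+(V)$ and $v\in V$,
\begin{equation}\label{eq:basic}
\|gag^{-1}\|_{gx}=\|a\|_x,\qquad \|v\otimes v\|_x=|v|_x^2 .
\end{equation}

A geodesic has the form $x(t)=e^t\xi+e^{-t}\eta$ with $\xi,\eta$ isotropic and $\xi.\eta=\frac12$. The translation $\tau_t$ along it acts on $\RR\xi$, $\{\xi,\eta\}^\perp$, $\RR\eta$ by $e^t$, $1$, $e^{-t}$. These three spaces are orthogonal for $|\cdot|_{x(0)}$. Write $a=\sum_{j=-2}^2a_j$ with $\tau_t^{-1}a_j\tau_t=e^{jt}a_j$. Then
\begin{equation}\label{eq:weights}
\|a\|_{x(t)}^2=\sum_{j=-2}^{2}e^{2jt}\|a_j\|_{x(0)}^2 .
\end{equation}

\begin{lemma}\label{lem:norms}
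Let $a\in\End(V)$, $g\in O^+(V)$ and $x,y\in\HH$.
\begin{enumerate}
\item The function $x\mapsto\|a\|_x^2$ is convex, and $\|a\|_y\leq e^{2\dist(x,y)}\|a\|_x$.
\item If $a$ and $a^*$ preserve the isotropic line $\RR\xi$, then the norm of $a$ is non-increasing along every ray towards $\xi$. If $a\xi\notin\RR\xi$, then it tends to infinity along these rays.
\item $\|g\|_x\leq\sqrt{n+1}\,e^{\dist(x,gx)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is read off from \eqref{eq:weights}. So is (2), since $a_1=a_2=0$ if and only if $a$ preserves both $\RR\xi$ and $\xi^\perp$. For (3) write $g=\tau_tk$, where $kx=x$ and $\tau_t$ translates by $t=\dist(x,gx)$ along a geodesic through $x$. Then $\|g\|_x^2=e^{2t}+e^{-2t}+n-1$.
\end{proof}

\begin{assumption}
From now on $\cO$ is a subring of $\End(N)$ of finite index $I(\cO)$. It contains $1$, is closed under adjoints, and contains $v\otimes v$ for all $v\in N$. We set $\Gamma=O^+(N)\cap\cO$.
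\end{assumption}

Since $g^{-1}=g^*$ for isometries, $\Gamma$ is a group. It contains the elements of $O^+(N)$ congruent to $1$ modulo $I(\cO)$. Hence it acts discretely on $\HH$ with finite covolume.

For a $*$-algebra $A\subseteq\End(N\otimes\QQ)$ let $f_A(x)$ be the covolume of $A\cap\cO$ in $A_\RR=A\otimes\RR$ with respect to $\|\cdot\|_x$. It is the norm of a fixed vector in an exterior power of $\End(V)$. As in \eqref{eq:weights}, $f_A(x(t))^2$ is a non-negative combination of exponentials. Thus the sublevel sets of $f_A$ are closed and convex.

\subsection{The algebras}
The signature leaves few possibilities for a $*$-algebra.

\begin{lemma}\label{lem:types}
Let $B\subseteq\End(V)$ be a real $*$-algebra that preserves no isotropic line. Then $B$ preserves a subspace $M$ of signature $(1,k)$ and its complement $M^\perp$, such that one of the following holds:
\begin{enumerate}
\item $k=0$;
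\item $B$ contains $\End(M)\oplus 0$;
\item $k=1$, and the action of $B$ on $M$ commutes with some $J\in\End(M)$ with $J^*=J$ and $J^2=-1$.
\end{enumerate}
In particular $M\neq V$ unless $B=\End(V)$.
\end{lemma}
\begin{proof}
The orthogonal complement of a submodule is a submodule. The radical of a submodule is totally isotropic and invariant, hence zero. So $V$ is an orthogonal sum of irreducible submodules. One of them, $M$, has signature $(1,k)$, and the others are negative definite. Assume $k\geq1$. The commutant $D$ of $B$ in $\End(M)$ is a division algebra closed under adjoints.

Suppose $D\neq\RR$. Then $D$ has a non-scalar element that is self-adjoint or skew. It generates a copy of $\CC$, so there is $J\in D$ with $J^2=-1$ and $J^*=\pm J$. If $J^*=-J$ and $x\in M$ is positive, then $x$ and $Jx$ span a positive definite plane, which is impossible. Hence $J^*=J$ and $(Jv)^2=-v^2$ for all $v\in M$. This forces $k=1$, and (3) holds.

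Suppose $D=\RR$. If $M$ were isomorphic to a summand of $M^\perp$, it would carry a definite form with the same adjoints on $B$. The two forms would differ by an element of $D$, which is absurd for $k\geq1$. So $M$ occurs once in $V$, and the density theorem gives (2). The last claim follows from $n\geq2$.
\end{proof}

\begin{proposition}\label{prop:nested}
Let $A'\subseteq A\subseteq\End(N\otimes\QQ)$ be $*$-algebras. If the sets $S=\{f_A\leq c\}$ and $S'=\{f_{A'}\leq c'\}$ are non-empty, then $\dist(S,S')=0$.
\end{proposition}
\begin{proof}
If $A_\RR$ preserves an isotropic line $\RR\xi$, then $f_A$ and $f_{A'}$ are non-increasing towards $\xi$ by Lemma~\ref{lem:norms}(2). So both sets contain a ray towards $\xi$, and two such rays have distance $0$.

Otherwise let $M$ be given by Lemma~\ref{lem:types} for $B=A_\RR$, and set $\HH_M=\HH\cap M$. The isometry $r=1_M\oplus(-1_{M^\perp})$ commutes with $A$, so it preserves $S$ and $S'$. The midpoint of $x$ and $rx$ lies in $\HH_M$. By convexity both $S$ and $S'$ meet $\HH_M$.

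In case (1) the set $\HH_M$ is a point, and we are done.

In case (2) we have $A_\RR=\End(M)\oplus B'$ with $B'\subseteq\End(M^\perp)$. Conjugation by $O^+(M)\times\{1\}$ preserves $A_\RR$ and its Haar measure. This group is transitive on $\HH_M$, so $f_A$ is constant there by \eqref{eq:basic}. Hence $S$ contains $\HH_M$ and meets $S'$.

In case (3) the map $J$ exchanges the two isotropic lines of $M$. After changing its sign if necessary, we can write $\HH_M=\{x(t)\}$ with $J\xi=\eta$ and $J\eta=-\xi$. Then $J\oplus1$ is an isometry from $|\cdot|_{x(t)}$ to $|\cdot|_{x(-t)}$, and it commutes with $A$. So $f_A(x(t))$ and $f_{A'}(x(t))$ are even in $t$. By convexity $x(0)\in S\cap S'$.
\end{proof}

\section{Finding a thick point}\label{sect:thick}
In this section we show that if $I(\cO)$ is large, then there is a point at which the only short elements of $\cO$ are scalars. The first step is in the style of Zassenhaus and Kazhdan-Margulis \cite{km}. Set $\varepsilon=1/(n+1)$.

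\begin{lemma}\label{lem:base}
There is $o\in\HH$ with $\|a\|_o\geq\varepsilon$ for all non-zero $a\in\cO$.
\end{lemma}
\begin{proof}
Let $\fn\neq0$ be a nilpotent algebra of endomorphisms, without unit, that is closed under adjoints. We claim that it preserves exactly one isotropic line. Let $\fn^j$ be its last non-zero power. For $a,b\in\fn^j$ we have $av.bw=v.a^*bw=0$. So $\fn^jV$ is an invariant isotropic line. If there were two, then $\fn$ would kill both and preserve their definite orthogonal complement. There $a^*a$ is self-adjoint and nilpotent for $a\in\fn$, so $a$ vanishes there too. This contradicts $\fn\neq0$.

Suppose the lemma is false. For $x\in\HH$ let $\fn_x\neq0$ be the algebra without unit generated by the $a\in\cO$ with $\|a\|_x<\varepsilon$. A product of such elements has norm less than $\varepsilon$. Its trace is therefore an integer of absolute value less than $1$. So the trace vanishes on $\fn_x$, and $\fn_x$ is nilpotent. Let $\ell(x)$ be its invariant isotropic line.

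If $0<\|a\|_x<\varepsilon$, then the same holds for all $y$ near $x$, and $\ell(y)$ is the unique invariant isotropic line of the algebra generated by $a$ and $a^*$. Hence $\ell$ is locally constant, and so constant. It is also $\Gamma$-equivariant. But a group of finite covolume fixes no point of $\partial\HH$.
\end{proof}

\begin{proposition}\label{prop:thick}
For all $n\geq2$ and $b>0$ there is $I_0(n,b)$ such that, whenever $I(\cO)>I_0(n,b)$, there is $x\in\HH$ with $\|a\|_x>b$ for all non-scalar $a\in\cO$.
\end{proposition}
\begin{proof}
Suppose $(N_i,\cO_i)$ are counterexamples with $I(\cO_i)\to\infty$. Identify all spaces $N_i\otimes\RR$ with one space $V$, so that the points of Lemma~\ref{lem:base} become one point $o$. The groups $\cO_i\subseteq\End(V)$ are uniformly discrete. A subsequence converges in the Chabauty topology to a discrete group $\cO_\infty$. It is a ring with $1$, closed under adjoints.

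The covolume of $\End(N_i)$ for $\|\cdot\|_o$ is $1$, so that of $\cO_i$ is $I(\cO_i)$. As this is unbounded, the span $B$ of $\cO_\infty$ is a proper $*$-subalgebra of $\End(V)$. By Lemma~\ref{lem:types} it preserves an isotropic line $\RR\eta$ or a hyperbolic subspace $M\neq V$.

A proper linear subspace meets $\partial\HH$ in a set of measure zero. So we can choose an isotropic $\xi$, outside $\RR\eta$ or $M$ respectively, that is not an eigenvector of any non-scalar element of $\cO_\infty$. In the first case let $x(t)$ be the geodesic from $\eta$ to $\xi$. In the second case let it be the geodesic from $r\xi$ to $\xi$, where $r=1_M\oplus(-1_{M^\perp})$, parametrized so that $rx(t)=x(-t)$. For $a\in B$ the norm $\|a\|_{x(t)}$ is non-decreasing for $t\geq0$. This follows from Lemma~\ref{lem:norms}(2) in the first case, and from symmetry and convexity in the second.

Only finitely many $a\in\cO_\infty$ have $\|a\|_{x(0)}\leq b$. For the non-scalar ones the norm tends to infinity along the ray, by the choice of $\xi$. So at some point $x=x(t)$ all non-scalar elements of $\cO_\infty$ have norm greater than $b$.

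By assumption there are non-scalar $a_i\in\cO_i$ with $\|a_i\|_x\leq b$. A subsequence converges to an element of $\cO_\infty$, which must be a scalar. Then the non-zero elements $(n+1)a_i-\tr(a_i)\in\cO_i$ tend to $0$. This contradicts uniform discreteness.
\end{proof}

\section{Finding the clusters}\label{sect:clusters}
Set $m=(n+1)^2$. Let $R\geq10$ and $b_1\geq\sqrt{n+1}$ be parameters, to be chosen in the next section. For $2\leq k\leq m$ define
\[c_k=(e^{2R}b_{k-1})^{m^2},\qquad b_k=m^mc_k .\]
Both sequences are increasing, and they do not depend on $N$ or $\cO$.

\begin{definition}
For a $*$-algebra $A\subseteq\End(N\otimes\QQ)$ of dimension $k\geq2$ set
\[Y_A=\{x\in\HH\mid f_A(x)\leq c_k\}.\]
Let $Y$ be the union of all $Y_A$. We call $A$ a \emph{witness} for $x$ if $x\in Y_A$ and $A$ is spanned by elements $a\in\cO$ with $\|a\|_x\leq b_k$.
\end{definition}

The set $Y$ is $\Gamma$-invariant by \eqref{eq:basic}.

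\begin{lemma}\label{lem:generate}
Let $b\geq\sqrt{n+1}$. If a $*$-algebra $A$ is generated by elements $a\in\cO$ with $\|a\|_x\leq b$, then it has a basis in $\cO$ of norm at most $b^m$, and $f_A(x)\leq b^{m^2}$.
\end{lemma}
\begin{proof}
The span of the words of length at most $j$ in the generators grows strictly with $j$ until it equals $A$. So there is a basis of words of length less than $m$. They have norm at most $b^m$, and Hadamard's inequality bounds the covolume.
\end{proof}

\begin{lemma}\label{lem:witness}
\leavevmode
\begin{enumerate}
\item If some non-scalar $a\in\cO$ has $\|a\|_x\leq b_1$, then $x\in Y$.
\item Every point of $Y$ has a witness, and $Y$ is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Under the hypothesis of (1), the algebra generated by $a$ and $a^*$ is a witness for $x$ by Lemma~\ref{lem:generate}.

Now let $x\in Y_A$ with $\dim A=k$, and suppose that this hypothesis fails. The scalars in $\cO$ are integers, so all non-zero elements of $\cO$ have norm at least $1$ at $x$. By Minkowski's second theorem, the product of the successive minima of $A\cap\cO$ is at most $k^{k/2}c_k\leq b_k$. Hence each of them is at most $b_k$, and $A$ is a witness.

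Only finitely many elements of $\cO$ have norm at most $b_m$ somewhere on a given compact set. So $Y$ is locally a finite union of closed sets.
\end{proof}

\begin{proposition}\label{prop:local}
If $x,y\in Y$ and $\dist(x,y)\leq R$, then every point of the segment $[x,y]$ is within distance $1$ of $Y$.
\end{proposition}
\begin{proof}
Let $A$ and $A'$ be witnesses for $x$ and $y$. Let $A''$ be the $*$-algebra that they generate, and let $l$ be its dimension.

Suppose that $l$ exceeds both $\dim A$ and $\dim A'$. Then $A''$ is generated by elements of $\cO$ of norm at most $b_{l-1}$ at $x$ or at $y$. At any $z\in[x,y]$ these have norm at most $e^{2R}b_{l-1}$. Lemma~\ref{lem:generate} gives $f_{A''}(z)\leq c_l$, so $[x,y]\subseteq Y$.

Otherwise one of $A,A'$ contains the other. By Proposition~\ref{prop:nested} there are $p\in Y_A$ and $p'\in Y_{A'}$ with $\dist(p,p')<0.1$. The segments $[x,p]$ and $[p',y]$ lie in $Y$. Every point of $[x,y]$ is within $\log(1+\sqrt2)<0.9$ of $[x,p]\cup[p,y]$, and every point of $[p,y]$ is within $0.1$ of $[p',y]$.
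\end{proof}

\begin{definition}
A \emph{cluster} is a class of the equivalence relation on $Y$ generated by $\dist(x,y)\leq R$.
\end{definition}

Clusters are closed and are permuted by $\Gamma$. Points of different clusters have distance greater than $R$, and a convex subset of $Y$ lies in a single cluster.

\begin{proposition}\label{prop:global}
There are absolute constants $R_0\geq10$ and $\kappa$ with the following property. If $R\geq R_0$, then every segment with endpoints in a cluster $Z$ stays within distance $\kappa$ of $Z$.
\end{proposition}
\begin{proof}
Let $Z^+$ be the closed $2$-neighborhood of $Z$. A segment of length at most $R$ with endpoints in $Z$ lies in $Z^+$. Indeed, the points of $Y$ provided by Proposition~\ref{prop:local} are within $R/2+1\leq R$ of an endpoint, so they belong to $Z$. Hence any $x,y\in Z$ are joined by a rectifiable path in $Z^+$. Let $\gamma$ be a shortest one.

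Let $p,q\in Z^+$ have distance at most $R-4$. Passing through nearest points of $Z$, we can join them inside $Z^+$ by a path of length at most $\dist(p,q)+8$. So every subpath of $\gamma$ of length at most $R-4$ is a $(1,8)$-quasi-geodesic. For $R$ above an absolute constant, the local-to-global principle and the stability of quasi-geodesics \cite[Ch.~3]{cdp} bound the Hausdorff distance between $\gamma$ and $[x,y]$ by an absolute constant.
\end{proof}

\section{The infinite quotient}\label{sect:quotient}
In this section we prove the following statement and derive Theorems~\ref{thm:k3} and~\ref{thm:lattice} from it.

\begin{theorem}\label{thm:order}
For all $n\geq2$ and $d$ there is $I_1(n,d)$ such that, whenever $I(\cO)>I_1(n,d)$, the $d$-small elements of $\Gamma$ generate a subgroup of infinite index.
\end{theorem}

\subsection{Preliminaries}
Let a group $G$ act by isometries on a $\delta$-hyperbolic graph with path metric $\rho$, where $\delta>0$. A \emph{rotating family} is an invariant set $C$ of points, called apices, together with subgroups $G_c$ fixing $c\in C$, such that $G_{gc}=gG_cg^{-1}$. It is \emph{very rotating} if the following holds for all $c\in C$ and $1\neq g\in G_c$: whenever
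\begin{equation}\label{eq:rotating}
\rho(x,c),\ \rho(y,c)\in[20\delta,40\delta]\quad\text{and}\quad\rho(gx,y)\leq15\delta,
\end{equation}
every geodesic from $x$ to $y$ contains $c$.

\begin{theorem}[{\cite[Thm.~5.3]{dgo}}]\label{thm:dgo}
Suppose that the family is very rotating and that distinct apices have distance at least $200\delta$. Let $K$ be the group generated by the $G_c$. Then:
\begin{enumerate}
\item $K$ is the free product of the groups $G_c$, $c\in S$, for some $S\subseteq C$;
\item every element of $K$ lies in some $G_c$ or is loxodromic.
\end{enumerate}
\end{theorem}

In this situation an element $1\neq g\in G_c$ fixes no second apex $c'$. Otherwise it would move the point $x$ at distance $30\delta$ from $c$ on a geodesic $[c,c']$ by at most $2\delta$, and \eqref{eq:rotating} would hold with $y=x$.

We also need that a discrete group of finite covolume on $\HH$ has no non-trivial free product decomposition in which every cusp stabilizer is conjugate into a factor. This holds by \cite[Prop.~10.1]{bow}, because its boundary relative to the cusp stabilizers is the connected sphere $S^{n-1}$.

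\subsection{Coning off the clusters}
Let $\cG$ be the graph with vertex set $\HH$ in which points at distance at most $1$ are adjacent. Its metric on vertices is $\lceil\dist\rceil$. Form $\widehat\cG$ by adding one vertex for each cluster $Z$, its apex, joined to all points of $Z$. Let $\rho$ be the path metric of $\widehat\cG$.

\begin{lemma}
There is an absolute constant $\delta\geq1$ such that $\widehat\cG$ is $\delta$-hyperbolic whenever $R\geq R_0$.
\end{lemma}
\begin{proof}
We use the criterion of Kapovich and Rafi \cite[Sect.~2]{kr}. Suppose that edges are added to a $\delta_0$-hyperbolic graph, and that every old geodesic between the ends of a new edge has diameter at most $L$ in the new graph. Then the new graph is hyperbolic, with a constant depending only on $\delta_0$ and $L$.

The graph $\cG$ is hyperbolic with an absolute constant. Join any two points of the same cluster by an edge. By Proposition~\ref{prop:global} the criterion applies with an absolute $L$. The resulting graph is quasi-isometric to $\widehat\cG$ with absolute constants.
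\end{proof}

We now fix the parameters. Two adjacent vertices $v,w$ of $\cC_d(N)$ have one of finitely many Gram matrices. If they are linearly independent, then by Witt's theorem this matrix determines the pair up to $O(V)=\pm O^+(V)$. So there is $\beta=\beta(n,d)\geq d$ such that for each such pair some $x\in\HH$ satisfies $|v|_x^2,|w|_x^2\leq\beta$. Set
\[R=\max\{R_0,\,200\delta,\,d+1\},\qquad b_1=\max\{\beta,\,\sqrt{n+1}\,e^R\}.\]
By Lemmas~\ref{lem:norms}(3) and~\ref{lem:witness}(1),
\begin{equation}\label{eq:thin}
1\neq g\in\Gamma\ \text{ and }\ \dist(x,gx)\leq R\quad\Longrightarrow\quad x\in Y.
\end{equation}
For an apex $c$ let $\Gamma_c$ be its full stabilizer in $\Gamma$, that is, the stabilizer of its cluster. Let $K$ be the group generated by all $\Gamma_c$.

\begin{lemma}\label{lem:small}
Every $d$-small element $g\in\Gamma$ lies in $K$.
\end{lemma}
\begin{proof}
Let $g\neq1$. If $h(g)\leq d$, then $\dist(x,gx)\leq R$ for some $x$. By \eqref{eq:thin} the points $x$ and $gx$ lie in $Y$. They belong to the same cluster, which is therefore stabilized by $g$.

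For a vertex $v$ of $\cC_d(N)$ set $B_v=\{x\in\HH\mid |v|_x^2\leq b_1\}$. This set is non-empty, since $\inf_x|v|_x^2=|v^2|\leq d<b_1$. As $|v|_x^2=\|v\otimes v\|_x$, it is convex and contained in $Y$. So it lies in a single cluster $Z(v)$.

If $v$ and $w$ are adjacent, then $B_v$ meets $B_w$. This holds by the choice of $\beta$ if they are independent, and otherwise one of the two sets contains the other. Hence $v\mapsto Z(v)$ is constant on components. It is $\Gamma$-equivariant, so an element stabilizing a component stabilizes a cluster.
\end{proof}

\begin{lemma}\label{lem:rotating}
The groups $\Gamma_c$ form a very rotating family on $\widehat\cG$, and distinct apices have distance greater than $200\delta$.
\end{lemma}
\begin{proof}
A path between distinct apices contains a path in $\cG$ between distinct clusters. So its length exceeds $R\geq200\delta$.

Let $1\neq g\in\Gamma_c$ and let $x,y$ satisfy \eqref{eq:rotating}. Then $x$, $gx$ and $y$ lie in $\cG$. A geodesic from $gx$ to $y$ stays at distance between $5\delta$ and $55\delta$ from $c$. It meets no apex, so it lies in $\cG$. A geodesic from $x$ to $y$ has length at most $80\delta$ and meets no apex other than $c$.

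Suppose that such a geodesic avoids $c$ as well. Then $x$ and $gx$ are joined in $\cG$ by a path of length at most $95\delta$. Let $x_0\in\HH$ be a vertex nearest to $x$. We get $\dist(x_0,gx_0)\leq95\delta+1\leq R$, so $x_0\in Y$ by \eqref{eq:thin}. But $x_0$ has distance greater than $1$ from every apex, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Set $I_1(n,d)=I_0(n,e^{2\kappa}b_m)$, with $I_0$ as in Proposition~\ref{prop:thick}. By Lemma~\ref{lem:small} it suffices to show that $K$ has infinite index in $\Gamma$. Suppose not. Then $K$ has finite covolume. By Lemma~\ref{lem:rotating} and Theorem~\ref{thm:dgo}(1), it is the free product of non-trivial groups $\Gamma_c$, $c\in S$.

First, every apex $c$ with $\Gamma_c\neq1$ lies in $K\cdot S$. Indeed, the apices in $K\cdot S$ form a very rotating family for the action of $K$, and their groups generate $K$. An element $1\neq g\in\Gamma_c$ is not loxodromic on $\widehat\cG$. By Theorem~\ref{thm:dgo}(2) for this subfamily, $g\in\Gamma_{c'}$ for some $c'\in K\cdot S$. Since $g$ fixes only one apex, $c=c'$.

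Next, let $P$ be a cusp stabilizer of $K$. It preserves the horoballs at the cusp, and by Bieberbach's theorem it contains a non-trivial translation. By \eqref{eq:thin} a sufficiently deep horoball lies in $Y$, and hence in one cluster. So $P\subseteq\Gamma_c$ for some $c$. By the previous paragraph $P$ is conjugate in $K$ into a free factor.

It follows that the free product has only one factor, so $K$ stabilizes a cluster $Z$. The $K$-orbit of a point of $Z$ accumulates at every point of $\partial\HH$. Thus the segments with endpoints in $Z$ are dense in $\HH$. By Proposition~\ref{prop:global}, every $x\in\HH$ is within distance $\kappa$ of some $y\in Z$. A witness for $y$ contains a non-scalar $a\in\cO$ with $\|a\|_y\leq b_m$, and then $\|a\|_x\leq e^{2\kappa}b_m$. This contradicts Proposition~\ref{prop:thick}.
\end{proof}

\subsection{The two orders}
It remains to choose orders whose index grows with the determinant. Let $e_0,\dots,e_n$ be a basis of $N$ such that the vectors $e_i/d_i$ form a basis of $N^\vee$, where $d_0\mid d_1\mid\dots\mid d_n$. Then $|\det N|\leq d_n^{\,n+1}$. Let $a,p\in\End(N)$ be given by $ae_n=e_0$ and $pe_0=e_0$, all other basis vectors being sent to $0$. Note that $pa-ap=a$. Recall that there are only finitely many lattices of a given rank and bounded determinant.

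\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $\cO=\End(N)\cap\End(N^\vee)$. It satisfies our assumption, and $\Gamma=O^+(N)$. Let $I=I(\cO)$. Then $Ia\in\cO$, so $Ie_0/d_n\in N^\vee$. Since $N$ is primitive, $d_0=1$, and therefore $d_n$ divides $I$. If the $d$-small isometries generate a subgroup of finite index, then Theorem~\ref{thm:order} gives $|\det N|\leq I_1(n,d)^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k3}]
Let $N=\NS(X)$, so that $2\leq n\leq19$, and let $G\subseteq O^+(N)$ be the image of $\Aut(X)$. Let $\cO$ be the sum of $\Hom(N^\vee,N)$ and the $\ZZ$-span of $G$. The group $\Hom(N^\vee,N)$ is closed under products, adjoints and multiplication by isometries of $N$. It has finite index in $\End(N)$ and contains all $v\otimes v$. So $\cO$ satisfies our assumption. The group $\Gamma$ contains $G$ and the reflections $1+v\otimes v$ with $v^2=-2$.

The discriminant group $N^\vee/N$ is equivariantly isomorphic to that of the transcendental lattice, whose group of Hodge isometries is cyclic \cite[Ch.~3, Cor.~3.4]{huy}. Hence $\cO$ acts on $N^\vee/N$ through a commutative ring, and all commutators of $\cO$ lie in $\Hom(N^\vee,N)$. Let $I=I(\cO)$. Applying this to $Ip$ and $Ia$ gives $I^2e_0/d_n\in N$. So $d_n$ divides $I^2$, and $|\det N|\leq I^{2(n+1)}$.

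Thus $I>I_1(n,d)$ for all but finitely many $N$. For these $N$, let $\Gamma_d$ be the normal subgroup of $\Gamma$ generated by its $d$-small elements. The quotient $\Gamma/\Gamma_d$ is infinite by Theorem~\ref{thm:order}. The group $\Gamma_d$ contains $W$, and $WG$ has finite index in $\Gamma$. Hence the homomorphism $\Aut(X)\to\Gamma/\Gamma_d$ has infinite image, and its kernel contains every $d$-small automorphism.
\end{proof}

\end{document}
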